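\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\K}{\mathbf K}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\large\bf A short proof of the uniform approximation and endpoint estimates
for the prolate spheroidal wave functions.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.5cm

\noindent{\bf Abstract}--- Bonami and Karoui approximated the Prolate Spheroidal
Wave Functions (PSWFs) $\psi_{n,c}$ by the Bessel function $J_0$, uniformly in
$n$ and $c$, and estimated $\psi_{n,c}(1)$ by means of a complete elliptic
integral. We give a short, self-contained proof of these results, under the same
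hypothesis and with explicit constants. It rests on an inequality for the equation
$(w\phi')'+\lambda^2w\phi=0$ with an arbitrary increasing weight $w$: the error in
the Bessel approximation is controlled by $\lambda^{-1}\int|w''|/w$. For the PSWFs
it then suffices to compute one second derivative. The same inequality gives the
approximation of the Sturm-Liouville eigenvalues.

\section{Introduction}

The PSWFs $\psi_n=\psi_{n,c}$ of bandwidth $c>0$ owe their place in signal
processing to the work of Slepian, Landau and Pollak, which began with
\cite{Slepian}. They are the bounded solutions of
\begin{equation}\label{pswf}
\frac{d}{dx}\Big[(1-x^2)\frac{d\psi_n}{dx}\Big]+\chi_n(1-qx^2)\psi_n=0,
\qquad q=\frac{c^2}{\chi_n},\quad -1\le x\le1,
\end{equation}
where $\chi_0<\chi_1<\cdots$ are the eigenvalues. We consider the range $q<1$, in
which there is no turning point in $[-1,1]$. Put
$$S(x)=\int_x^1\sqrt{\frac{1-qv^2}{1-v^2}}\,dv,\qquad
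\eps_n=\frac1{(1-q)\sqrt{\chi_n}},$$
and recall the complete elliptic integrals
$$\E(\sqrt q)=S(0),\qquad
\K(\sqrt q)=\int_0^1\frac{dv}{\sqrt{(1-v^2)(1-qv^2)}}.$$

Bessel approximations of spheroidal functions have a long history, see
\cite{Miles,Dunster}. Bonami and Karoui \cite{BK} obtained one in which $q$ may
approach $1$, and determined its normalization. Their main result
\cite[Theorem 2 and Corollary 1]{BK} says that, for $\eps_n\le1/4$,
\begin{equation}\label{intro1}
1-2.75\,\eps_n\le
\frac{\psi_n(1)}{\chi_n^{1/4}}\sqrt{\frac{2\K(\sqrt q)}{\pi}}
\le1+10.78\,\eps_n,
\end{equation}
and that on $[0,1]$
\begin{equation}\label{intro2}
\psi_n(x)=\sqrt{\frac{\pi}{2\K(\sqrt q)}}\;
\frac{\chi_n^{1/4}\sqrt{S(x)}\,J_0(\sqrt{\chi_n}\,S(x))}
{(1-x^2)^{1/4}(1-qx^2)^{1/4}}+\widetilde R_n(x),
\end{equation}
with a remainder of relative order $\eps_n$, both pointwise and in $L^2$. The
estimate \eqref{intro1} is the starting point of their work \cite{BK2} on the
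spectrum of the time and frequency limiting operator. Their method has since been
applied to weighted and circular analogues of the PSWFs \cite{KS,Boulsane}.

The proof in \cite{BK} has three stages. The potential of the Liouville normal
form is computed and compared with $1/(4S^2)$, which calls for fine estimates of
the elliptic integral $S$. The approximation error is then bounded by Olver's
theorem \cite[Chapter 12]{Olver}, or by a Volterra equation whose kernel involves
$J_0$ and $Y_0$. Finally the norm of the approximant is evaluated, with the help
of a numerically determined supremum.

We keep the change of variable of \cite{BK}, and also their way of finding
$\psi_n(1)$ by comparing norms. The estimates are replaced by two observations.
First, once \eqref{pswf} is written as $(w\phi')'+\lambda^2w\phi=0$, the
perturbation of Bessel's equation is a combination of $w''/w$ and a Hardy average
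of $w''/w$. Its $L^1$ norm is therefore bounded by Fubini's theorem. There is no
need to compute the prolate potential or to cancel its pole against $1/(4S^2)$.
Second, a single energy identity controls both the approximation error and the
mean square of the Bessel function. This removes Olver's theorem, the function
$Y_0$ and the numerical maximization.

We obtain \eqref{intro1} with the constants $2.7$ and $10$, and \eqref{intro2}
with explicit constants. The eigenvalue estimate \cite[Theorem 3]{BK} follows as
well, without Sturm comparison. The results of Sections 2 and 4 of \cite{BK} are
neither used nor reproved.

The tools are classical. The energy is Sonin's function, which Szeg\H o
\cite[\S7.31]{Szego} used to bound $\sqrt t\,J_0(t)$. Krasikov \cite{Krasikov}
derives explicit error terms from such bounds by variation of constants; here the
energy is applied to the error itself. An explicit bound of the type
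\eqref{mean} below appears in \cite{KS}. Bessel expansions for general weights,
based on the same normal form, are studied in \cite{FH,BG}. We do not know an
earlier statement of Proposition \ref{general}.

\smallskip
Section 2 deals with a general weight. Section 3 applies it to the PSWFs, to their
values at $1$ and to their eigenvalues.

\smallskip
We normalize by $\|\psi_n\|_{L^2([-1,1])}=1$ and $\psi_n(1)>0$. Apart from
\eqref{pswf}, we use only that $\psi_n$ is smooth on $[-1,1]$, has the parity of
$n$, and has $n$ zeros in $(-1,1)$. Primes denote derivatives in the variable $s$
and dots denote derivatives in $t$.

\section{Bounds and estimates for perturbations of Bessel's equation.}

For $t>0$ let
$$\omega(t)=\sqrt{1+\frac1{4t^2}},\qquad j(t)=\sqrt{\frac{\pi t}2}\,J_0(t).$$
We need the following standard facts \cite{Watson}. The function $J_0$ is entire,
and $|J_0|\le J_0(0)=1$ on the real line. We have $\ddot\jmath+\omega^2j=0$, and
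$$j(t)=\cos(t-\tfrac\pi4)+o(1),\qquad
\dot\jmath(t)=-\sin(t-\tfrac\pi4)+o(1)\qquad(t\to\infty).$$
To a real function $v$ we attach the energy $H_v=\dot v^2+\omega^2v^2$. It
satisfies $2\omega|v\dot v|\le H_v$ and
\begin{equation}\label{energy}
\dot H_v=2\dot v\,(\ddot v+\omega^2v)-\frac{v^2}{2t^3}.
\end{equation}

\begin{lemma}\label{bessel}
For $t>0$ we have $|j(t)|\le1\le H_j(t)$ and
\begin{equation}\label{mean}
-\frac23\le G(t):=\int_0^t\big(2j(\tau)^2-1\big)\,d\tau\le1.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{energy}, $H_j$ decreases. On the other hand $H_j/\omega^2$ increases,
since its derivative is $\dot\jmath^{\,2}\frac{d}{dt}\omega^{-2}$. Both tend to
$1$ at infinity. Hence $1\le H_j\le\omega^2$ and $j^2\le H_j/\omega^2\le1$. In
particular $|G(t)|\le t$, which settles \eqref{mean} for $t\le2/3$.

By \eqref{energy} again, $tH_j-j\dot\jmath$ has derivative $2j^2$ (this is
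Lommel's integral), and it tends to $0$ at $0$. Thus $G=t(H_j-1)-j\dot\jmath$.
For $t\ge2/3$ we conclude from
$$0\le t(H_j-1)\le\frac1{4t}\le\frac38,\qquad
|j\dot\jmath|\le\frac\omega2\le\frac58.\qedhere$$
\end{proof}

The next proposition is the core of the paper.

\begin{proposition}\label{general}
Let $\lambda>0$, and let $w,\phi$ be real and smooth on $[0,L]$, with
$$(w\phi')'+\lambda^2w\phi=0,\qquad
w(0)=0,\quad w'(0)=\phi(0)=1,\quad w'\ge0.$$
Assume that $\kappa=-w''/w$ is integrable, and define $u$ by
$u(\lambda s)=\sqrt{\pi\lambda w(s)/2}\;\phi(s)$. Then, for $0<s\le L$,
$$|u-j|(\lambda s)\le\sqrt{H_{u-j}(\lambda s)}
\le2\exp\Big(\frac3{8\lambda}\int_0^s|\kappa|\Big)-2.$$
\end{proposition}

\begin{proof}
The equation gives
$(\sqrt w\,\phi)''=\big((\sqrt w)''/\sqrt w-\lambda^2\big)\sqrt w\,\phi$. In the
variable $t=\lambda s$ this reads
$$\ddot u+\omega^2u=fu,\qquad f(t)=\frac{F(s)}{\lambda^2},\qquad
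4F=\frac1{s^2}-\frac{w'^2}{w^2}-2\kappa.$$
Let $m=sw$, an increasing function. Since $m'=w+sw'$ and $(w-sw')'=m\kappa$,
factoring the difference of squares gives
\begin{equation}\label{hardy}
4F(s)=\frac{m'(s)}{m(s)^2}\int_0^sm\kappa\;-\;2\kappa(s).
\end{equation}
Now $\int_\sigma^sm'/m^2\le1/m(\sigma)$. So, by Fubini's theorem, the first term
of \eqref{hardy} has $L^1(0,s)$ norm at most $\int_0^s|\kappa|$. Therefore
\begin{equation}\label{delta}
\delta(s):=\int_0^{\lambda s}|f|\,dt=\frac1\lambda\int_0^s|F|
\le\frac3{4\lambda}\int_0^s|\kappa|.
\end{equation}

Let $D=u-j$ and $N=\sqrt{H_D}\ge|D|$. Since $w/s$ is smooth and equals $1$ at
$0$, the function $D/\sqrt t$ is smooth and vanishes at $0$. Hence $N(0+)=0$. We
have $\ddot D+\omega^2D=f(j+D)$ and $|j|\le1$, so \eqref{energy} yields
$$2N\dot N\le|f|\,\big(2|\dot D|+2|D\dot D|\big)\le|f|\,N(2+N)$$
wherever $N>0$. That is, $\frac d{dt}\log(2+N)\le|f|/2$ there. Integrating from
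the preceding zero of $N$, or from $0$, we get
\begin{equation}\label{gronwall}
N(\lambda s)\le2\big(e^{\delta(s)/2}-1\big),
\end{equation}
and \eqref{delta} completes the proof.
\end{proof}

Geometrically, $\phi$ is a radial eigenfunction on the surface of revolution with
metric $ds^2+w(s)^2d\varphi^2$, and $\kappa$ is the Gaussian curvature of this
surface.

\section{WKB approximation of the PSWFs and its consequences.}

Throughout this section $q<1$. We abbreviate $\lambda=\sqrt{\chi_n}$,
$\eps=\eps_n$, $\K=\K(\sqrt q)$ and $\E=\E(\sqrt q)$. By parity it is enough to
work on $[0,1]$.

\subsection{Approximation up to a constant factor.}

We take $s=S(x)\in[0,\E]$ as the variable and put
$$r=1-qx^2,\qquad y=\sqrt{\frac{1-x^2}{r}}\in[0,1],\qquad
w=ry=\sqrt{(1-x^2)(1-qx^2)}.$$
If $x=\cos\vartheta$, then $ds/d\vartheta=\sqrt r>0$ and
$w=\sqrt r\,\sin\vartheta$. So $x$, $w$ and $\phi=\psi_n(x)/\psi_n(1)$ are smooth
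functions of $s$ on $[0,\E]$. Since $x'=-y$, equation \eqref{pswf} becomes
$(w\phi')'+\lambda^2w\phi=0$.

\begin{lemma}\label{curv}
We have $w(0)=0$, $w'(0)=1$, $w'\ge0$ and
$$\int_0^s|\kappa|\le\frac\pi{\sqrt2}\,\frac{y}{1-q}.$$
\end{lemma}

\begin{proof}
Differentiating $w^2$ and $y^2$, we find
$$w'=x(1+qy^2),\qquad y'=\frac{(1-q)x}{r^2}.$$
The first three assertions follow. Note also that $1-y^2=(1-q)x^2/r$ and
$1-qy^2=(1-q)/r$. One more differentiation gives
$$r^2\kappa=r(1+qy^2)-\frac{2q(1-q)x^2}{r}=1-q+2q\,(y^2-x^2),$$
whence $|\kappa|\le(1+q)/r^2$. With $y$ as the variable of integration,
$$(1-q)\int_0^s\frac{ds}{r^2}=\int_0^s\frac{y'}{x}\,ds
=\int_0^y\sqrt{\frac{1-qv^2}{1-v^2}}\,dv\le y\,\E,$$
because the last integrand increases. Finally, the Cauchy-Schwarz inequality in
$\vartheta$ gives $\E\le\frac\pi2\sqrt{1-q/2}$, and $(1+q)^2(1-q/2)$ increases to
$2$ on $[0,1]$. So $(1+q)\E\le\pi/\sqrt2$.
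\end{proof}

Let $u$ be as in Proposition \ref{general}. From now on $u$ and $j$ are evaluated
at $t=\lambda S(x)$, so that
\begin{equation}\label{psiu}
\psi_n(x)=\psi_n(1)\sqrt{\frac2{\pi\lambda}}\;\frac{u}{\sqrt w}.
\end{equation}
Since $3\pi/(8\sqrt2)<5/6$, Proposition \ref{general} and Lemma \ref{curv} bound
$\sqrt{H_{u-j}}$ by $2(e^{5\eps y/6}-1)$. As $e^a-1\le a/(1-a/2)$ for $0\le a<2$,
we obtain, for $\eps\le1/4$,
\begin{equation}\label{key}
|u-j|\le\sqrt{H_{u-j}}\le\nu y,\qquad
\nu:=\frac{5\eps/3}{1-5\eps/12}\le2\eps.
\end{equation}

\begin{remark}
Without any restriction on $\eps$, the function $\delta$ of \eqref{delta}
satisfies $\delta(s)\le\frac53\eps y$. So \eqref{gronwall} gives
$|u-j|\le\frac53\eps y\,(e^{\delta(\E)}-1)/\delta(\E)$. In view of \eqref{psiu},
this is Proposition 4 of \cite{BK}, with $5/3$ in place of $5/2$.
\end{remark}

\subsection{The value $\psi_n(1)$ and the normalized approximation.}

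\begin{theorem}\label{main}
If $(1-q)\sqrt{\chi_n}\ge4$, then
$$\chi_n^{1/4}\sqrt{\frac\pi{2\K(\sqrt q)}}\,(1-2.7\,\eps_n)\le\psi_n(1)\le
\chi_n^{1/4}\sqrt{\frac\pi{2\K(\sqrt q)}}\,(1+10\,\eps_n).$$
\end{theorem}

\begin{proof}
Let $\|\cdot\|$ be the $L^2$ norm for the probability measure $dx/(\K w)$ on
$[0,1]$, and let $B=\psi_n(1)\sqrt{2\K/(\pi\lambda)}$. By \eqref{psiu},
$\psi_n=Bu/\sqrt{\K w}$. So the normalization $\int_0^1\psi_n^2\,dx=1/2$ means
that
$$1/B=\sqrt2\,\|u\|.$$

We first estimate $\|j\|$. We have $dx/w=-dt/(\lambda r)$, and $1/r$ is a
positive decreasing function of $t$ with initial value $1/(1-q)$. By the second
mean value theorem there is a $\tau\in[0,\lambda\E]$ such that
$$2\|j\|^2-1=\frac1{\lambda\K}\int_0^{\lambda\E}(2j^2-1)\,\frac{dt}r
=\frac\eps\K\,G(\tau).$$
By \eqref{mean} and $\K\ge\pi/2$, this number lies between $-4\eps/(3\pi)$ and
$2\eps/\pi$. Since $\eps\le1/4$, it follows that
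$$1-0.22\,\eps\le\sqrt2\,\|j\|\le1+0.32\,\eps.$$
Next, \eqref{key} gives
$$\sqrt2\,\|u-j\|\le\sqrt2\,\nu\le\frac{2.36\,\eps}{1-5\eps/12}\le2.635\,\eps.$$
The triangle inequality and $\eps\le1/4$ now yield
$$\frac1{1+10\,\eps}\le1-\frac{20}7\,\eps\le\frac1B
\le1+\frac{2.68\,\eps}{1-5\eps/12}\le\frac1{1-2.7\,\eps}.\qedhere$$
\end{proof}

\begin{corollary}\label{cor}
If $(1-q)\sqrt{\chi_n}\ge4$, the remainder in \eqref{intro2} satisfies, for
$0\le x\le1$,
$$|\widetilde R_n(x)|\le\frac{20\,\eps_n}{\sqrt{\K(\sqrt q)}}\,
\min\Big(\chi_n^{1/4},\,(1-x^2)^{-1/4}(1-qx^2)^{-1/4}\Big).$$
Moreover $\|\widetilde R_n\|_{L^2([0,1])}\le17\,\eps_n$.
\end{corollary}

\begin{proof}
For $x<1$ we have $\widetilde R_n=(Bu-j)/\sqrt{\K w}$; the point $x=1$ follows by
continuity. Theorem \ref{main} gives $|B-1|\le10\eps$ and $B\le7/2$. Hence, by
\eqref{key},
$$|Bu-j|\le B|u-j|+|B-1|\,|j|\le(7y+10|j|)\,\eps\le17\eps.$$
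This proves the bound by the second term of the minimum, as well as the $L^2$
bound. For the first term, note that $S(x)\le\sqrt r\,\arccos x\le\frac\pi2w$.
Together with $|J_0|\le1$, this gives $|j|/\sqrt w\le\frac\pi2\sqrt\lambda$. Also
$y/\sqrt w=\sqrt{y/r}\le(1-q)^{-1/2}\le\frac12\sqrt\lambda$. It remains to observe
that $\frac72+5\pi<20$.
\end{proof}

\subsection{An error bound for the eigenvalues $\chi_n$.}

Theorem \ref{main} and Corollary \ref{cor} are the main result of \cite{BK}.
Since \eqref{key} also controls the derivative of $u-j$, it controls the Pr\"ufer
angle of $u$. This gives Theorem 3 of \cite{BK} with explicit constants. We use
one more classical fact \cite[Chapter XV]{Watson}: the $k$-th positive zero of
$J_0$ is $(k-\frac14)\pi+o(1)$.

\begin{theorem}
If $(1-q)\sqrt{\chi_n}\ge4$, the equation $\ell\,\E(c/\ell)=\frac\pi2(n+\frac12)$
has a unique root $\ell=\sqrt{\widetilde\chi_n}$ in $(c,\infty)$, and
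$$\big|\sqrt{\chi_n}-\sqrt{\widetilde\chi_n}\big|\le\tfrac32\,\eps_n.$$
\end{theorem}

\begin{proof}
Let $T=\lambda\E\ge1/\eps$. For $v=u,j$ put $Z_v=\dot v+i\omega v$, so that
$|Z_v|^2=H_v$. By Lemma \ref{bessel} and \eqref{key}, we have
$|Z_u/Z_j-1|\le2\eps\le1/2$ on $(0,T]$. So $Z_u$ and $Z_j$ have continuous
arguments $\theta_u$ and $\theta_j$, both tending to $\pi/4$ at $0$, and
$$|\theta_u-\theta_j|\le\arcsin(2\eps)\le2\pi\eps/3.$$
The angle $\theta_v$ belongs to $\pi\mathbb Z$ exactly at the zeros of $v$, and
there $\dot\theta_v=\omega>0$. Thus $\theta_v=k\pi$ at the $k$-th positive zero.

The point $T$ corresponds to $x=0$, where $w'=0$. If $n$ is odd, $T$ is the
$\frac{n+1}2$-th positive zero of $u$. If $n$ is even, $u$ has $n/2$ zeros in
$(0,T)$ and $\dot u(T)=0$. In both cases $\theta_u(T)=(n+1)\pi/2$.

On the other hand $\dot\theta_j=\omega+\dot\omega\,j\dot\jmath/H_j$, so that
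$$|\dot\theta_j-1|\le\frac1{8t^2}+\frac1{8t^3}\le\frac1{4t^2},\qquad t\ge1.$$
Hence $\theta_j(t)-t$ converges at infinity. Evaluating at the zeros of $J_0$
shows that the limit is $\pi/4$. Therefore
$|\theta_j(T)-T-\pi/4|\le1/(4T)\le\eps/4$, and
$$\Big|\lambda\E-\frac\pi2\Big(n+\frac12\Big)\Big|
\le\Big(\frac{2\pi}3+\frac14\Big)\eps<\frac{3\pi}4\,\eps.$$
For $\ell>c$, the function
$\ell\,\E(c/\ell)=\int_0^1\sqrt{(\ell^2-c^2v^2)/(1-v^2)}\,dv$ has derivative
$\K(c/\ell)\ge\pi/2$. Since $\lambda-c\ge(1-q)\lambda/2\ge2$, the interval
$|\ell-\lambda|\le\frac32\eps$ lies in $(c,\infty)$. By the intermediate value
theorem it contains the root.
\end{proof}

\end{document}
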